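# Universal fine grained asymptotics of scalar quantum field theory at fixed coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the microcanonical Harlow–Ooguri formula in multicomponent $\phi^4$ theory on a circle, at arbitrary fixed coupling and without a cutoff. For any compact symmetry group, the number of states in an irreducible representation $\alpha$ is asymptotically $\dim(\alpha)^2$ times the number of singlets. This holds in sharp energy windows of any fixed width, and even of width $E^{-1/12+\epsilon}$. The proof uses a criterion valid in every dimension and on every closed spatial manifold. We also prove the canonical formula at fixed coupling for $P(\phi)_2$ models of all degrees and for $\phi^4$ theory in three spacetime dimensions.

## 1 Results and Summary

Heavy states appear to distribute themselves among charge sectors in a way that ignores the dynamics. Harlow and Ooguri [1] found that a fraction $\dim(\alpha)^2/|G|$ of black hole microstates lies in the irreducible representation (irrep) $\alpha$ of a finite group $G$. They conjectured the same for every quantum field theory (QFT) on a compact space. Cao, Melia and Pal [2] separated this into a canonical and a microcanonical statement, and proposed a form that also covers continuous groups.

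Let $\mathcal N_\alpha(I)=\int_I\rho_\alpha(E)\,dE$ count the states in the irrep $\alpha$ with energy in $I$. Let $Z_\alpha(\beta)$ be their contribution to the partition function $Z(\beta)$. The label $1$ denotes singlets, and $T=1/\beta$.

**Conjecture 1.1 ([1, 2]).** *Let a compact group $G$ act faithfully on a QFT on a compact spatial manifold. For each irrep $\alpha$ and a suitable $\delta$ of order one,*

$$\frac{Z_\alpha(\beta)}{Z_1(\beta)}\to\dim(\alpha)^2\qquad(\beta\to0),\tag{1.1}$$

$$\frac{\mathcal N_\alpha([E-\delta,E+\delta])}{\mathcal N_1([E-\delta,E+\delta])}\to\dim(\alpha)^2\qquad(E\to\infty).\tag{1.2}$$

For finite $G$, summing over $\alpha$ recovers the fraction $\dim(\alpha)^2/|G|$.

For two-dimensional conformal theories, Pal and Sun [3] used modular invariance to determine the counts in (1.2) up to factors $1\pm1/2\delta$; see [4, 5] for extensions. Ref. [2] treats free theories in any dimension. It reaches interacting ones by sending the coupling to zero so quickly that no level below $E$ moves by half the free level spacing.

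Magán [6] gave a general argument for the canonical statement. It replaces $e^{\beta H/2}Oe^{-\beta H/2}$ by $O$ inside a thermal expectation, without an estimate uniform in the state, and it does not resolve energy windows. The derivations in [7, 8] assume a thermal effective action. We know of no earlier proof of (1.2) in a non-conformal theory at fixed nonzero coupling.

We consider a field $\phi:\mathcal M\to\mathbb R^N$ on a closed manifold of dimension $d-1$, and any closed subgroup $G\subset O(N)$. Write

$$\phi=\sum_k\omega_k^{-1/2}q_ke_k,\qquad H=H_0+V,\qquad H_0=\sum_k\omega_k\,a_k^\dagger\cdot a_k .$$

Here $q_k=(a_k+a_k^\dagger)/\sqrt2$, and the $e_k$ are real orthonormal eigenfunctions of $-\nabla^2+m^2$, $m>0$, with eigenvalues $\omega_k^2$.

In a *$P(\phi)_2$ model*, $\mathcal M$ is a circle of length $L$ and $V=\int{:}P(\phi){:}\,dx$. The polynomial $P$ is $G$-invariant of degree $2n\ge4$, and its top homogeneous part $P_{2n}$ is positive away from the origin. Its coefficients are otherwise arbitrary. We write $\Delta$ for the Laplacian on $\mathbb R^N$.

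**Theorem 1.2 (Microcanonical, fixed coupling).** *Consider a $P(\phi)_2$ model of degree four, and fix $\alpha$ and $\epsilon>0$.*

*(i) Eq. (1.2) holds uniformly for $E^{-1/12+\epsilon}\le\delta\le E/2$. In particular it holds for every fixed $\delta>0$.*

*(ii) Let $e_0>0$ be the ground state energy of $-\frac12\Delta+P_4$. For $E^{-1/12+\epsilon}\le\delta\le1$,*

$$\log\mathcal N_\alpha([E-\delta,E+\delta])=\sqrt{\frac{2\pi NLE}{3}}-e_0L\Big(\frac{6E}{\pi NL}\Big)^{1/6}+O(\log E).$$

This is our main result. The second term in (ii) corresponds to a displacement of the levels by order $E^{2/3}$, so the spectrum is far from the free one.

The proof uses only that the modes of frequency about $T$ are nearly free, which can be expressed in any dimension. Let $V$ be a real $G$-invariant polynomial of degree at most $2n$ in the $q_k$. Assume that $V^2$ and all $e^{-tV}$, $t>0$, are integrable in the free vacuum. We allow $V$ to depend on $T$.

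Call a mode *hard* if $T\le\omega_k\le4T$. There are $M\asymp T^{d-1}$ hard modes. Let $\bar V$ be $V$ averaged over their coordinates in their free Gibbs state. With $\partial_k=\partial/\partial q_k$ and all indices hard, define

$$\Gamma^2=\frac1M\sum_k|\partial_kV|^2+\max_{j\ge2,\ k_1,\dots,k_j}|\partial_{k_1}\cdots\partial_{k_j}V|^2+\frac{|V-\bar V|^2}{M^2}.$$

For a function $X$ of the field, $X\prec y$ means that $\langle|X|^p\rangle^{1/p}\le C_{p,\epsilon}T^\epsilon y$ for all $p<\infty$ and $\epsilon>0$. The expectation is in the interacting Gibbs state. Our hypothesis is that, for some $\gamma>0$ and $C$,

$$\Gamma\prec w_0,\qquad w_0\le T^{1-\gamma},\qquad\langle H_0\rangle+\langle|H|\rangle\le T^C.\tag{1.3}$$

We also fix a *mesh* $h$, with $1/T\le h\le C$, such that each interval of length $h$ in $[T,4T]$ contains at least $\max(4,chT^{d-2})$ frequencies. Weyl's law has remainder $O(T^{d-2})$ [9], so a large constant is always a mesh. If the closed geodesics have measure zero, the remainder is $o(T^{d-2})$ [10], and we can let $h\to0$.

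**Theorem 1.3 (Any dimension).** *Assume (1.3).*

*(i) Eq. (1.1) holds.*

*(ii) Fix $K,\epsilon>0$. Call $E$ typical if the singlets in $[E-T,E+T]$ contribute at least $T^{-K}Z$ to $Z$. As $T\to\infty$, eq. (1.2) holds uniformly over typical $E$, provided $\delta\le T/4$ and $\delta/(h+T^\epsilon w_0)\to\infty$.*

**Theorem 1.4 (Canonical, fixed coupling).**

*(i) Every $P(\phi)_2$ model satisfies (1.3) with $w_0=T^{(n-3)/(n+1)}$, and hence satisfies (1.1).*

*(ii) In renormalized one-component $\phi^4$ theory on a spatial two-torus, at any fixed coupling, each $\mathbb Z_2$ sector has $Z_\alpha/Z=\frac12+O(\beta)$, uniformly as the lattice cutoff is removed.*

Section 2 proves Theorem 1.3 and applies it to weakly coupled theories in $d\ge3$. Section 3 proves Theorems 1.4(i) and 1.2. Section 4 discusses smearing and the limits of the method. Theorem 1.4(ii) is made precise and proved in Appendix A.

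## 2 Nearly free modes

In this section we prove Theorem 1.3 by mapping the states of one sector into another, acting on a few hard modes at a time.

We use the following standard consequences of hypercontractivity [11]. The operator $H$ is essentially self-adjoint on $D(H_0)\cap D(V)$, and $H_0\le2H+\text{const}$. The semigroup $e^{-\beta H}$ is trace class and positivity preserving. The eigenfunctions lie in $D(H_0)$ and in every $L^p$, $p<\infty$.

Throughout, $T$ is large, $\varrho=e^{-\beta H}/Z$, and $w=T^\epsilon w_0$ with $0<\epsilon\le\gamma/4$. In the next two lemmas, $K$ affects how large $T$ must be, but it does not affect the constants.

### 2.1 Blocks of hard modes

A *block* $B$ is a set of boundedly many hard modes. Its free Gibbs state is $\theta_B$, and $\sigma_B$ is the reduction of a state $\sigma$ to $B$. Part (b) below adapts the relative entropy method for equivalence of ensembles [12–14].

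**Lemma 2.1.** *Let $\sigma$ be a finite mixture of eigenstates of $H$, with $\sigma\le e^D\varrho$ and $1\le D\le K\log T$.*

*(a) If $X\prec y$, then $\operatorname{Tr}\sigma|X|^2\le T^{2\epsilon}y^2$.*

*(b) For any family of at least $cM$ disjoint blocks,*

$$\operatorname{avg}_B\|\sigma_B-\theta_B\|_1\le C(D/M+\beta w)^{1/2}.$$

*Proof.* Hölder's inequality gives $\operatorname{Tr}\sigma|X|^2\le T^{K/p}\langle|X|^{2p}\rangle^{1/p}$. Taking $p$ large proves (a).

For (b), form $\sigma'$ by tracing out all hard modes of $\sigma$ and replacing them by their free Gibbs state. Then $\operatorname{Tr}\sigma'V=\operatorname{Tr}\sigma\bar V$. Recall that $S(\sigma\|\varrho)=\beta\operatorname{Tr}\sigma H-S(\sigma)+\log Z$. Subadditivity of the entropy therefore gives

$$S(\sigma\|\varrho)-S(\sigma'\|\varrho)\ge\sum_BS(\sigma_B\|\theta_B)+\beta\operatorname{Tr}\sigma(V-\bar V).$$

The left side is at most $D$, because the logarithm is operator monotone and $S(\sigma'\|\varrho)\ge0$. By (a), the last term has modulus at most $\beta Mw$. Pinsker's inequality $\|\sigma_B-\theta_B\|_1^2\le2S(\sigma_B\|\theta_B)$ completes the proof. ∎

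Let $W$ act on a block, between states with boundedly many quanta. Taylor's formula, applied to the kernel $(V(q)-V(q'))W(q,q')$, gives

$$[V,W]=\sum_{|J|\ge1}\frac1{J!}\operatorname{ad}_q^J(W)\,\partial^JV.\tag{2.1}$$

Here $J$ is a multi-index in the block coordinates. The sum is finite, and the iterated commutators $\operatorname{ad}_q^J(W)$ are uniformly bounded. In the setting of Lemma 2.1(b) it follows that

$$\operatorname{avg}_B\operatorname{Tr}\big(\sigma\,[V,W_B]^\dagger[V,W_B]\big)\le C\operatorname{Tr}\sigma\Gamma^2\le Cw^2.\tag{2.2}$$

### 2.2 Moving states between sectors

Put $d_\alpha=\dim(\alpha)$ and $\nu_\alpha=\mathcal N_\alpha/d_\alpha^2$. For an interval $I$ of length $O(T)$ with midpoint $E_I$, define its *depth*

$$D_\alpha(I)=\max\Big\{1,\ \log\frac{Ze^{\beta E_I}}{\nu_\alpha(I)}\Big\}.$$

The microcanonical state of the sector $\alpha$ in $I$ is bounded by $Ce^{D_\alpha(I)}\varrho$.

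**Lemma 2.2.** *Fix irreps $\alpha,\alpha'$. Suppose $D=D_\alpha(I)\le K\log T$, $|\omega|\le T$ and $C_0(h+w)\le u\le T$, with $C_0$ a large constant. Let $I'$ be $I+\omega$ extended by $u$ at both ends. Then*

$$e^{\beta\omega}\nu_\alpha(I)\le(1+C\eta)\,\nu_{\alpha'}(I'),\qquad\eta=(D/M+\beta w)^{1/2}+\beta h+w^2/u^2.$$

*Proof.* We first take $\alpha'=1$.

• *The blocks.* Since $G\subset O(N)$, the conjugate irrep $\bar\alpha$ occurs in $(\mathbb C^N)^{\otimes r}$ for some $r\ge0$. This tensor power is carried by the states with one quantum in each of $r$ distinct modes $k_1,\dots,k_r$. Put $j=r+1$ and $B=\{k_1,\dots,k_r,l,l'\}$.

Let $|\mathrm{in}\rangle$ be the normalized singlet $(a_l^\dagger\cdot a_l^\dagger)^j|0\rangle$. Let $|\mathrm{out},i\rangle$ be an orthonormal $\bar\alpha$ multiplet in the modes $k_1,\dots,k_r$, tensored with the corresponding singlet in the mode $l'$. The free energies of these states differ by

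$$\omega_B=\sum_i\omega_{k_i}+2j(\omega_{l'}-\omega_l).$$

There are at least $c'M$ disjoint blocks with $|\omega_B-\omega|\le2jh$. To see this, suppose fewer have been chosen. Pick unused $k_i$ with frequencies in $[T,2T]$, and put $s=(\sum_i\omega_{k_i}-\omega)/2j\in[-T/2,T]$. Divide $[2T,3T]$ into intervals $X$ of length $h$. If $c'$ is small, there is an $X$ such that at least half of the modes in each of $X$ and $X+s$ are unused. Choose distinct unused $l'$ and $l$ from these two intervals.

• *The map.* Let $R_{\bar\alpha}$ be the representation space of $\bar\alpha$, and define

$$W_B=\sum_i|\mathrm{out},i\rangle\langle\mathrm{in}|\otimes\langle i|\ :\ \mathcal H\otimes R_{\bar\alpha}\to\mathcal H .$$

This map intertwines the actions of $G$. The projections $W_B^\dagger W_B$ and $W_BW_B^\dagger$ act only on $B$. Their expectations in $\theta_B$ are $p_B$ and $d_\alpha e^{-\beta\omega_B}p_B$, where $p_B\ge c$.

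Let $\Pi$ project onto the $G$-invariant vectors of $\mathcal H\otimes R_{\bar\alpha}$ with energy in $I$. Its rank is $d_\alpha\nu_\alpha(I)$. By Schur's lemma, its normalized reduction to $\mathcal H$ is the microcanonical state of the sector $\alpha$ in $I$. Let $\Pi'$ project onto the singlets of $\mathcal H$ with energy in $I'$.

Between eigenstates $a$ and $b$ we have

$$(E_b-E_a-\omega_B)(W_B)_{ba}=[V,W_B]_{ba}.$$

The prefactor has modulus at least $u/2$ when $E_a\in I$ and $E_b\notin I'$. Since $W_B\Pi$ has only singlets in its range,

$$\operatorname{Tr}\Pi W_B^\dagger W_B\le\operatorname{Tr}\Pi'W_BW_B^\dagger+4u^{-2}\big\|[V,W_B]\Pi\big\|_2^2.\tag{2.3}$$

• *Averaging.* Average (2.3) over $B$, and write $\bar p=\operatorname{avg}_Bp_B$. By Lemma 2.1 and (2.2),

$$(1-C\eta)\,\bar p\,d_\alpha\nu_\alpha(I)\le\operatorname{avg}_B\operatorname{Tr}\Pi'W_BW_B^\dagger .$$

The right side is at most $\nu_1(I')$, so $D_1(I')\le D+C$. Hence Lemma 2.1 applies to $\Pi'$ as well. It bounds the right side by $(1+C\eta)\bar p\,d_\alpha e^{-\beta\omega}\nu_1(I')$, which is the claim.

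For $\alpha=1$ and general $\alpha'$, use $W_B^\dagger$, with blocks built for $\alpha'$ and $-\omega$. The general case is the composition of these two, each with margin $u/2$. ∎

• **Proving Theorem 1.3(ii).** Let $E$ be typical, $I=[E-\delta,E+\delta]$, and $C_0(h+w)\le u\le\delta/3$. By pigeonholing, some subinterval of $[E-T,E+T]$ of length $u$ has singlet depth $O(\log T)$. Moving it to $E$ with Lemma 2.2 gives

$$D_\alpha(I)=O(\log T).\tag{2.4}$$

Next, every interval $X$ of length $u$ that meets $I$ satisfies

$$\nu_\alpha(X)\le C\frac u\delta\,\nu_\alpha(I).\tag{2.5}$$

If $D_\alpha(X)$ exceeds a sufficiently large multiple of $\log T$, this follows from (2.4). Otherwise, use Lemma 2.2 to move $X$ into each of at least $c\delta/u$ disjoint subintervals of $I$ of length $3u$, and sum.

Now choose $h+w\ll u\ll\delta$. Lemma 2.2 with $\omega=0$, followed by (2.5) for the two added edges, gives $\nu_\alpha(I)\le(1+o(1))\nu_1(I)$. Exchanging $\alpha$ and $1$ gives the reverse inequality. ∎

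• **Proving Theorem 1.3(i).** We first show that, for some $K_0$,

$$Z_1\ge T^{-K_0}Z.\tag{2.6}$$

Let $U(g)$ implement $g\in G$. Both $e^{-\beta H/2}$ and $U(g)e^{-\beta H/2}$ have nonnegative kernels, so $\operatorname{Tr}U(g)e^{-\beta H}\ge0$. Character orthogonality then gives $Z_\alpha\le d_\alpha^2Z_1$.

By (1.3) and Markov's inequality, there is $r\le T^{C}$ such that the states with at most $r$ quanta have Gibbs probability at least $\frac12$. The irreps occurring in these states have matrix coefficients that are polynomials of degree at most $r$ in the $N^2$ entries of $g$. Hence $\sum d_\alpha^2\le(r+1)^{N^2}$ over these irreps. This proves (2.6).

Now partition the energy axis into windows with $\delta=T^{1-\gamma/2}$. On each of them the Boltzmann factor is constant up to $1+o(1)$. By (1.3) and (2.6), the energies $|E|>T^{C_1}$ contribute $o(Z_1)$ if $C_1$ is large.

By Lemma 2.2, a window with atypical center contributes at most $CT^{1-K}Z$ to either $Z_\alpha$ or $Z_1$. For large $K$, these windows therefore also contribute $o(Z_1)$ in total. Part (ii) applies to all remaining windows. ∎

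### 2.3 Examples: weak coupling in $d\ge3$

The free theory satisfies (1.3) with $\Gamma=0$. For an interacting example on any $\mathcal M$, take $V=\lambda\int|\phi_\Lambda|^{2n}$ with $\lambda\ge0$ and no counterterms. Here $\phi_\Lambda$ contains the modes below a cutoff $\Lambda\ge4T$, which is any fixed multiple of $T$.

Since $V$ is even and convex, the Trotter formula and Prékopa's theorem show that the thermal law of $\phi$ is the free Gaussian law times an even log-concave function. The absolute moments of linear functionals are then bounded by their Gaussian values [15, Theorem 5.1]. The local Weyl bound $\sum_{\omega_k\le x}e_k^2\le Cx^{d-1}$ shows that $\phi_\Lambda$ and its hard part are pointwise $\prec T^{(d-2)/2}$. Consequently

$$|V|+|\bar V|\prec\lambda T^{n(d-2)},\qquad\frac1M\sum_k|\partial_kV|^2\le\frac{C\lambda^2}{MT}\int|\phi_\Lambda|^{4n-2}\prec\lambda^2T^{(2n-1)(d-2)-d}.$$

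For the higher derivatives use $\|e_k\|_2=1$ and $\|e_k\|_\infty\le CT^{(d-1)/2}$. All three parts of $\Gamma$ give

$$w_0=\lambda T^{(n-1)(d-2)-1}.$$

The energy bound in (1.3) follows from $0\le H_0\le H$, from $Z\ge e^{-\beta\langle0|V|0\rangle}$, and from Jensen's inequality

$$\langle H\rangle\le2T\log\big(Z(\beta/2)/Z(\beta)\big).\tag{2.7}$$

For $\phi^4$ in $d=4$ and $\phi^6$ in $d=3$ we get $w_0=\lambda T$. Thus (1.1) holds when $\lambda$ decays as any negative power of $T$. If $\lambda\le T^{-1-\epsilon}$, then (1.2) holds at typical energies for any $\delta\to\infty$ with $\delta\le T/4$. It holds for fixed $\delta$ when the closed geodesics have measure zero.

In terms of $E\sim T^d$, this asks for slightly less than $\lambda\sim E^{-1/d}$. Keeping individual levels in place, as in the corresponding examples of [2], requires $\lambda\lesssim E^{-2}$ and $\lambda\lesssim E^{-3}$.

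## 3 Fixed coupling regime

We now turn to $P(\phi)_2$ models. Let $\mathbb E_\mu$ be the Gaussian measure with covariance $(-\nabla^2+\mu^2)^{-1}$ on the torus $S^1_\beta\times S^1_L$. The thermal Feynman–Kac formula [16] states that $Z=Z_{\rm free}\,\mathbb E_m e^{-\int{:}P{:}}$. It also identifies the thermal law of the field with the law of $\phi(0,\cdot)$ in the normalized measure $e^{-\int{:}P{:}}\,\mathbb E_m$. We write $\langle\cdot\rangle$ for this measure too. Unless stated otherwise, Wick ordering refers to the vacuum.

### 3.1 Local estimates and the canonical version

Choose $\mu\asymp T^{(n-1)/(n+1)}$ with $\mu L$ an even integer, and put $A=T/\mu$. Then

$$A\asymp T^{2/(n+1)},\qquad\mu^2\asymp A^{n-1},\qquad\beta\mu^{-1}A^n\asymp1.\tag{3.1}$$

Split $\phi(t,x)=\phi_0(x)+\chi(t,x)$, where $\phi_0$ is the time average. Under $\mathbb E_\mu$ the two parts are independent. The Matsubara mode $l$ contributes

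$$\frac{T}{2\Omega_l}e^{2\pi iltT}\sum_{j\in\mathbb Z}e^{-\Omega_l|x+jL|},\qquad\Omega_l^2=(2\pi lT)^2+\mu^2,$$

to the covariance. For $|x|\le L/2$, the covariances of $\phi_0$ and $\chi$ therefore obey

$$\mathcal C_0\le CA,\qquad\mathcal C_0(0)-\mathcal C_0(x)\le T|x|,\qquad|\mathcal C_\chi(t,x)|\le C\sum_{l\ge1}l^{-1}e^{-2\pi lT|x|}.\tag{3.2}$$

The last sum has only a logarithmic singularity, so $\int|\mathcal C_\chi(t,x)|^i\,dx\le C_i\beta$ for all $i\ge1$.

With $\varepsilon_k^2=k^2+\mu^2$, the Wick constant of $\chi$ differs from that of the vacuum by

$$c_\chi=\frac1L\sum_k\Big(\frac{\coth(\beta\varepsilon_k/2)}{2\varepsilon_k}-\frac T{\varepsilon_k^2}-\frac1{2\omega_k}\Big)=O(\log T).$$

For any polynomial $p$ we thus have

$${:}p(\phi){:}=\sum_J\frac1{J!}\,\partial^J\tilde p(\phi_0)\,{:}\chi^J{:}_\chi,\qquad\tilde p=e^{c_\chi\Delta/2}p.\tag{3.3}$$

The same holds with $m$ in place of $\mu$.

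The next lemma applies standard tools of constructive field theory to strips whose width is the thermal correlation length.

**Lemma 3.1.** *Let $X$ be a polynomial of bounded degree in the field on a strip $S^1_\beta\times[x,x+1/\mu]$. Then*

$$\langle|X|^p\rangle^{1/p}\le C_p\,(\mathbb E_\mu|X|^2)^{1/2}.$$

*This remains true if, with $P_{2n}$ fixed, the coefficients of $P$ of degree $i<2n$ depend on $T$ and are $O(A^{n-i/2})$.*

*Proof.* Divide the torus into $\mu L$ strips. Change the Gaussian mass from $m$ to $\mu$, which adds $-\frac12(\mu^2-m^2)|\phi|^2$ to $P$. Then Wick order with respect to $\mathbb E_\mu$, which changes the Wick constant by $O(A)$.

The interacting measure becomes proportional to $e^{-\sum_jU_j}\mathbb E_\mu$. By (3.1), each $U_j$ is a constant of order one times the strip average of ${:}Q(\phi/\sqrt A){:}_\mu$. Here $Q$ has top part $P_{2n}$ and bounded coefficients. In particular $\mathbb E_\mu U_j=O(1)$.

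• *Stability.* We follow Nelson's argument [11]. Let $U^{(\kappa)}$ be $U=U_1$ for the field restricted to $|l|\le\kappa$. That field has variance $O(A+\log\kappa)$, so $U^{(\kappa)}\ge-C(1+\log\kappa)^n$.

With respect to normalized measure on the strip, both covariances divided by $A$ are bounded in every $L^p$, by (3.2). Their difference is $O(\kappa^{-1/2})$ in $L^2$. Wick's theorem gives $\mathbb E_\mu|U-U^{(\kappa)}|^2\le C\kappa^{-1/2}$.

By hypercontractivity, the event $U\le-C(1+\log\kappa)^n-1$ has probability at most $C\exp(-c\kappa^{1/(4n)})$. Hence $\mathbb E_\mu e^{-pU}\le C_p$, uniformly in $T$.

• *Decoupling.* Let $\zeta_j(x)$ equal one on strip $j$ and decrease linearly to zero across its two neighbors. In the norm $\|v\|^2=\int(|\nabla v|^2+\mu^2v^2)$ we have $\sum_j\|\zeta_jv\|^2\le7\|v\|^2$. By duality, the joint covariance of the fields on the strips is at most $7$ times its block diagonal part.

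By [17, Theorem 1] and finite-dimensional approximation, this implies

$$\mathbb E_\mu\prod_jF_j\le\prod_j\|F_j\|_{L^7(\mathbb E_\mu)}$$

whenever $F_j\ge0$ depends on strip $j$.

• *Reflection positivity.* The interacting measure is reflection positive across the strip boundaries. For $F\ge0$ in one strip, the chessboard estimate [18] gives $\langle F\rangle\le\langle\prod_jF_j\rangle^{1/\mu L}$, where the $F_j$ are the reflected copies of $F$. Bound the numerator by decoupling and the normalization by Jensen's inequality. This yields

$$\langle F\rangle\le e^{\mathbb E_\mu U}\|Fe^{-U}\|_{L^7(\mathbb E_\mu)}\le C\|F\|_{L^{14}(\mathbb E_\mu)}.$$

Take $F=|X|^p$ and use hypercontractivity once more. ∎

**Lemma 3.2.** *Let $p$ be a fixed polynomial of degree at most $i$, with degree $i$ part $p_i$. Let $|f|\le CT$, with $f$ supported in an interval of length $O(\beta)$ containing $x_0$. In the measures of Lemma 3.1, every $L^q$ norm, $q<\infty$, of*

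$$\int f(x)\big[{:}p(\phi(t,x)){:}-p_i(\phi_0(x_0))\big]dx$$

*is $O(A^{(i-1)/2})$. The same holds with $\phi_0(x)$ in place of $\phi_0(x_0)$.*

*Proof.* By Lemma 3.1 it suffices to bound the $L^2(\mathbb E_\mu)$ norm. Insert (3.3). By (3.2), the $L^q$ norms of $\phi_0(x)$ are $O(\sqrt A)$, and those of $\phi_0(x)-\phi_0(x_0)$ are $O(1)$. This bounds the contribution of $J=0$. A term with $J\ne0$ has squared norm at most

$$CA^{i-|J|}\iint|f(x)f(y)|\,|\mathcal C_\chi(0,x-y)|^{|J|}\,dx\,dy\le CA^{i-1}.\qquad∎$$

For such $f$ we obtain

$$\int f\,{:}p(\phi){:}\prec A^{i/2},\qquad\text{and}\qquad\int f\,{:}p(\phi){:}\prec A^{(i-1)/2}\ \text{ if }\int f=0.\tag{3.4}$$

• **Proving Theorem 1.4(i).** We show that each part of $\Gamma$ is $\prec A^{n-1}/T\asymp w_0$.

*First derivatives.* Let $f(x)=Tf_1(Tx)$, where $f_1$ is smooth, odd, supported in $[-\frac12,\frac12]$ and positive on $(0,\frac12)$. Then $\int f=0$, and $|\hat f|\ge c$ on the hard modes. Put $F={:}\nabla P(\phi){:}$. Parseval's identity and (3.4) give

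$$\sum_{k\ \rm hard}\Big|\int e_kF\Big|^2\le C\int|f*F|^2\prec A^{2n-2}.\tag{3.5}$$

Since $\partial_kV=\omega_k^{-1/2}\int e_kF$ and $M\asymp T$, this is the required bound.

*Higher derivatives.* Cut the circle into intervals of length about $\beta$. By (3.4), a derivative of order $j\ge2$ is $\prec T^{-j/2}A^{n-j/2}\le A^{n-1}/T$.

*The difference $V-\bar V$.* Let $\psi$ be the hard part of $\phi$. It is the convolution of $f*\phi$ with the kernel whose Fourier coefficients are $1_{\rm hard}/\hat f$. By summation by parts, this kernel has $L^1$ norm $O(\log T)$. Hence $\psi(x)\prec1$ by (3.4).

Let $\mathbb E'$ average over an independent free thermal hard field $\psi'$, whose pointwise variance is $O(1)$. Then

$$\bar V-V=\sum_{|J|\ge1}\frac1{J!}\int{:}\partial^JP(\phi){:}\ \mathbb E'(\psi'-\psi)^J\,dx .$$

The terms with $|J|=1$ sum to $-\int F\cdot\psi$, which is $\prec A^{n-1}$ by (3.5).

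For $|J|\ge2$, the last factor is $\prec1$ and contains only momenta up to $8nT$. Let $f_2$ be the normalized indicator of an interval of length $\beta/8n$, so that $|\hat f_2|\ge\frac12$ on these momenta. By Parseval and (3.4), the term is bounded by a quantity $\prec1$ times $\|f_2*{:}\partial^JP{:}\|_{L^2}\prec A^{n-1}$.

Finally, the energy bound in (1.3) follows from $H_0\le2H+C$ and (2.7). ∎

### 3.2 Free energy and thermal mass

From now on $P$ has degree four, so $A\asymp T^{2/3}$ and $w_0=T^{-1/3}$. The reduction of the hot theory to an anharmonic oscillator is well known [19, 20]. We need it with a bounded error.

Let $e(s)$ be the ground state energy of

$$\mathfrak h_s=-\tfrac12\Delta+P_4-s\,(\Delta P_4).$$

The ground state $\Psi$ of $\mathfrak h_0$ is simple, so $e(s)=e_0-e_1s+O(s^2)$. Evaluating the double commutators $[\partial_a,[\mathfrak h_0,\partial_a]]$ in $\Psi$ shows that

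$$e_1=\langle\Psi,(\Delta P_4)\Psi\rangle=2\sum_a\langle\partial_a\Psi,(\mathfrak h_0-e_0)\partial_a\Psi\rangle>0 .$$

**Lemma 3.3.** *Let $\Theta=L^{-1}\int{:}\Delta P(\phi){:}\,dx$. Then*

$$\log Z=\frac{\pi NL}6T-e_0LT^{1/3}+O(1),\qquad\Theta-e_1T^{2/3}\prec T^{1/2}.\tag{3.6}$$

*Proof.* For $|s|\le1$, let $Z^{(s)}$ and $\langle\cdot\rangle_s$ refer to the polynomial $P_s=P-sT^{2/3}\Delta P$. Lemma 3.1 covers this polynomial. Set

$$\mathcal R=\iint{:}P_s(\phi){:}-\beta\int\Big[P_4(\phi_0)-sT^{2/3}\Delta P_4(\phi_0)-\tfrac12m^2|\phi_0|^2\Big]dx .$$

Dropping $\mathcal R$ from the action gives a reduced theory, in which $\chi$ is free and independent of $\phi_0$. Rescale $\phi_0$ by $T^{1/3}$ and apply the Feynman–Kac formula in the $x$ direction. The reduced partition function is

$$Z_{\rm red}=Z_{\rm free}\,\big(2\sinh\tfrac{mL}2\big)^N\operatorname{Tr}e^{-LT^{1/3}\mathfrak h_s}.$$

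Jensen's inequality in each of the two measures gives

$$-\langle\mathcal R\rangle_{\rm red}\le\log(Z^{(s)}/Z_{\rm red})\le-\langle\mathcal R\rangle_s .$$

Both ends are $O(\beta A^{3/2})=O(1)$. On the right this is Lemma 3.2. On the left, use (3.3): the terms containing $\chi$ have mean zero, and $T^{-1/3}\phi_0$ has bounded fourth moment in the oscillator Gibbs state.

Also $\log Z_{\rm free}=\pi NLT/6+O(1)$. Indeed, the massless nonzero modes give $N[\pi LT/6-\log T]+O(1)$ by the modular property of the eta function. The zero modes give $N\log T+O(1)$. The mass correction to the nonzero modes is at most $N\sum_{k\ne0}\log(\omega_k/|k|)<\infty$. Thus, uniformly in $s$,

$$\log Z^{(s)}=\frac{\pi NL}6T-e(s)LT^{1/3}+O(1).$$

The case $s=0$ is the first claim.

Let $\bar\Theta$ be the Euclidean time average of $\Theta$, so that $Z^{(s)}/Z=\langle\exp(sLT^{-1/3}\bar\Theta)\rangle$. Taking $s=\pm T^{-1/6}$ gives

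$$\big\langle\exp\big(\pm LT^{-1/2}(\bar\Theta-e_1T^{2/3})\big)\big\rangle\le C .$$

By Lemma 3.2, $\Theta-\bar\Theta\prec A^{1/2}$. This proves the second claim. ∎

### 3.3 Microcanonical version

Two steps remain. Theorem 1.3 applies only at typical energies. It also needs wide windows, because the hard frequencies on a circle lie very close to the lattice $(2\pi/L)\mathbb Z$.

• **Every large energy is typical.** Given $E$, define $T\asymp\sqrt E$ by

$$E=\frac{\pi NL}6T^2-\frac{e_0L}3T^{4/3}.\tag{3.7}$$

By (3.6), $\langle e^{z(H-E)}\rangle\le Ce^{Cz^2T^3}$ for $|z|\le\beta/2$. Hence, for large $C_1$, the energies farther than $C_1T^{3/2}\sqrt{\log T}$ from $E$ have Gibbs probability below $\frac12T^{-K_0}$. By (2.6), some interval $I_0$ of length $T$ within that distance has singlet depth $O(\log T)$.

Move $I_0$ to $E$ in $O(\sqrt{T\log T})$ steps of size at most $T$. In each step use Lemma 2.2 with $w=T^{-1/4}$ and $u=T^{1/4}$. The lengths stay below $2T$. As long as the successive depths satisfy $D_j\le K\log T$, the lemma gives

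$$D_{j+1}\le D_j+C\sqrt{D_j/T},\qquad\text{hence}\qquad\sqrt{D_{j+1}}\le\sqrt{D_j}+CT^{-1/2}.$$

So $D_j\le C'\log T$, with $C'$ independent of $K$. Choosing $K>C'$ closes the induction and shows that $E$ is typical.

• **The density of states is locally flat.** The idea is that the thermal mass shifts the hard frequencies off the lattice by order $T^{-1/3}$. Fix $0<\xi<\frac16$, and put $R=T^{\xi/4}$ and $I=[E-R,E+R]$. Let $\operatorname{Tr}_\alpha$ be the trace over the sector $\alpha$.

**Lemma 3.4.** *For every $\epsilon>0$ and every $C^2$ function $f$ supported in $I$ with $|f|\le1$,*

$$|\operatorname{Tr}_\alpha f'(H)|\le C_\epsilon T^\epsilon\Big[T^{-1/6}\big(1+\|f'\|_\infty\big)+T^{-1/3}\|f''\|_\infty\Big]\mathcal N_\alpha(I).$$

*Proof.* Fix an allowed momentum $l=T/2+O(1)$. For each allowed $k\in[2T,2T+l)$, form the block of cosine modes with momenta $k-l$, $k$ and $k+l$. These are $\asymp M$ disjoint blocks.

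Let $|\mathrm{in}\rangle$ be the $O(N)$ singlet with four quanta in the mode $k$. Let $|\mathrm{out}\rangle$ be the product of the two-quantum $O(N)$ singlets in the modes $k\pm l$. Put $W=|\mathrm{out}\rangle\langle\mathrm{in}|$ and $Q=|\mathrm{in}\rangle\langle\mathrm{in}|$. Both commute with $G$. The free energy transfer is

$$\omega_B=2\omega_{k-l}+2\omega_{k+l}-4\omega_k=O(1/T).$$

Expand $W^\dagger[V,W]-Q[V,Q]$ by (2.1). Both states are even in each $q_k$. So $W^\dagger[q_a,W]=-Qq_a=Q[q_a,Q]$ for each block coordinate $q_a$, and the first-order terms cancel. The second-order terms leave

$$\tfrac12Q\sum_{a,b}\big(\langle q_aq_b\rangle_{\rm out}-\langle q_aq_b\rangle_{\rm in}\big)\partial_a\partial_bV=Q\sum_{k'\in B}\frac{\delta n_{k'}}{2N\omega_{k'}}\int e_{k'}^2\,{:}\Delta P{:}\,dx,$$

where $\delta n=(2,-4,2)$ lists the changes in occupation.

Here $e_{k'}^2=(1+\cos2k'x)/L$. Applying the second bound of (3.4) to each period gives $\int\cos(2k'x)\,{:}\Delta P{:}\prec T^{1/3}$. The terms of order three and four in (2.1) involve derivatives of $V$ that are $\prec T^{-7/6}$. Using (3.6) for $\Theta$, we conclude that

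$$W^\dagger[H,W]-Q[H,Q]=v_BQ+\mathcal E_B,\qquad v_B=\frac{e_1T^{2/3}}N\Big(\frac1{\omega_{k-l}}+\frac1{\omega_{k+l}}-\frac2{\omega_k}\Big)\asymp T^{-1/3}.\tag{3.8}$$

The error $\mathcal E_B$ is a finite sum of terms $XY$, with $X$ uniformly bounded and $Y\prec T^{-1/2}$.

Let $\Pi$ project onto the sector $\alpha$ in $I$. For $X=W$ or $X=Q$, sum over eigenstates in that sector and use Taylor's formula:

$$\operatorname{Tr}_\alpha f(H)(XX^\dagger-X^\dagger X)=\sum_{a,b}|X_{ba}|^2\big(f(E_b)-f(E_a)\big)=\operatorname{Tr}_\alpha f'(H)X^\dagger[H,X]+r_X.\tag{3.9}$$

The Taylor remainder vanishes unless $E_a$ or $E_b$ lies in $I$. Therefore

$$|r_X|\le\|f''\|_\infty\Big(\big\|[H,X]\Pi\big\|_2^2+\big\|[H,X^\dagger]\Pi\big\|_2^2\Big).$$

By (2.4) and (2.2), the block average of $|r_X|$ is at most $CT^{\epsilon-2/3}\|f''\|_\infty\mathcal N_\alpha(I)$.

The left side of (3.9) vanishes for $X=Q$. For $X=W$, apply Lemma 2.1(b) to the states proportional to $\Pi$ and to $(2+f(H))\Pi$. The expectation of $WW^\dagger-W^\dagger W$ in $\theta_B$ is $O(\beta|\omega_B|)$. So the block average of the left side is $O(T^{\epsilon-1/2})\mathcal N_\alpha(I)$.

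Subtract the two cases of (3.9), insert (3.8), and average over blocks. By Lemma 2.1(a) and Cauchy–Schwarz, $\mathcal E_B$ contributes $O(T^{\epsilon-1/2})\|f'\|_\infty\mathcal N_\alpha(I)$. Within the same error, Lemma 2.1(b), applied as above with $f'/\|f'\|_\infty$ in place of $f$, replaces $Q$ by its thermal value $p_B\ge c$. We obtain

$$\big(\operatorname{avg}_Bv_Bp_B\big)\,|\operatorname{Tr}_\alpha f'(H)|\le CT^\epsilon\Big[T^{-1/2}\big(1+\|f'\|_\infty\big)+T^{-2/3}\|f''\|_\infty\Big]\mathcal N_\alpha(I).$$

The prefactor on the left is at least $cT^{-1/3}$. ∎

• **Proving Theorem 1.2.** Let $T^{-1/6+\xi}\le\delta\le1$. Let $g$ be a smooth upper or lower approximation to the indicator of $[E-\delta,E+\delta]$, with edges of length $\delta T^{-\xi/4}$. Let $g_0$ be a smooth lower approximation to the indicator of $I$, with edges of length $\sqrt R$. Define $f$, supported in $I$, by

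$$f'=\frac{g}{\int g}-\frac{g_0}{\int g_0}.$$

Then $|f|\le1$, $\|f'\|_\infty\le CT^{1/6-\xi}$ and $\|f''\|_\infty\le CT^{1/3-7\xi/4}$. Lemma 3.4 with $\epsilon=\xi/2$ gives

$$\operatorname{Tr}_\alpha f'(H)=o\big(\mathcal N_\alpha(I)/R\big).$$

By (2.5), $\operatorname{Tr}_\alpha g_0(H)=(1+o(1))\mathcal N_\alpha(I)$. Using both choices of $g$, we find

$$\mathcal N_\alpha([E-\delta,E+\delta])=(1+o(1))\,\frac\delta R\,\mathcal N_\alpha(I),\tag{3.10}$$

whether or not the endpoints are included.

Since $E$ is typical and $R\to\infty$, Theorem 1.3(ii) gives $\mathcal N_\alpha(I)/\mathcal N_1(I)\to\dim(\alpha)^2$. As $T\asymp\sqrt E$ and $\xi$ is arbitrary, this proves (i) for $\delta\le1$. Wider windows are disjoint unions of such windows.

For (ii), eqs. (2.4) and (3.10), together with the trivial upper bound $\mathcal N_\alpha\le Ze^{\beta(E+\delta)}$, give

$$\log\mathcal N_\alpha([E-\delta,E+\delta])=\log Z+\beta E+O(\log T).$$

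Substituting (3.6) and eliminating $T$ through (3.7) gives the stated formula. ∎

## 4 Discussion

### How much smearing is needed

Arbitrarily narrow windows cannot be allowed in every theory. The conformal free scalar on the unit two-sphere has frequencies in $\mathbb Z+\frac12$, so its $\mathbb Z_2$ charge is $(-1)^{2E}$. A window of width less than $\frac12$ therefore contains at most one sector. This is why the mesh appears in Theorem 1.3. The Potts model discussed in [2, 3] is another example.

In $\phi^4$ theory on a circle the interaction removes this obstruction, because $e_1>0$. In particular, consecutive levels in each sector are at most $O(E^{-1/12+\epsilon})$ apart. We do not claim that this exponent is optimal.

### Continuous symmetry

Lemma 2.2 compares two sectors directly, without expanding a twisted partition function near the identity. Finite and continuous groups are therefore treated together, and the unified conjecture of [2] follows for all models satisfying (1.3). For continuous $G$ we do not determine the asymptotics of $Z_1/Z$, which [2, 7] discuss for conformal theories.

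### What remains open

Theorem 1.3 concerns scalar fields whose hard modes are nearly free. It does not cover interacting conformal theories, and we have not treated fermions or gauge fields. For $P(\phi)_2$ of degree at least six, we obtain (1.2) only at typical energies and in growing windows. For $\phi^4$ in three dimensions without a cutoff, we obtain only the canonical statement.

## A Three-dimensional $\phi^4$ theory in the canonical ensemble

Consider a lattice torus with spacing $\ell$ and periods $\beta,L,L$, where $\beta/\ell$ is even. Integrals denote lattice sums. The action, with the usual counterterms [21], is

$$\int\Big(\tfrac12|\nabla\phi|^2+\tfrac12b\phi^2+\tfrac14\lambda\phi^4\Big),\qquad b=b_0-3\lambda C_m(0)+6\lambda^2\int C_m^3 .$$

Here $C_m$ is the infinite lattice propagator of mass $m>0$, and $\lambda>0$ and $b_0\in\mathbb R$ are arbitrary. Let $Z_+$ and $Z_-$ be the partition functions with periodic and antiperiodic conditions in time. The two sectors contribute $(Z_+\pm Z_-)/2$.

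We prove that $Z_-/Z_+\le c\beta$ for all small $\beta$ and all large $\beta/\ell$, with $c$ independent of $\beta$ and $\ell$.

• *Raising the mass.* Changing the signs of some couplings of a ferromagnet cannot increase its moments [22]. Hence

$$\partial_b\log\frac{Z_-}{Z_+}=\tfrac12\int\big(\langle\phi^2\rangle_+-\langle\phi^2\rangle_-\big)\ge0,$$

and we may increase $b$.

Rescale the time period to $1$, so that the coupling becomes $g=\lambda\beta$. Let $C$ now denote the unit mass propagator on the rescaled torus, and put

$$b'=1-3gC(0)+6g^2\int C^3 .$$

For masses $m'\le1$, the standard bounds are $0<C_{m'}(x)\le ce^{-m'|x|/c}/(|x|+\ell)$ and $0\le C_{m'}-C_1\le c$, with $\ell$ rescaled too. Summing over images gives the first bound, with unit mass, for $C$. It also gives $0\le C(0)-C_1(0)\le c$ and $\int C^3\ge\int C_1^3$.

It follows that $b'-\beta^2b\ge1-O(\beta)>0$. So it suffices to treat the mass parameter $b'$.

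• *The propagator.* We repeat the argument of Brydges, Fröhlich and Sokal on this torus. Let $S$ be the periodic two-point function and $Y=S-C$. The Schwinger–Dyson equation and the skeleton inequalities, valid on any finite ferromagnetic lattice ([21, eqs. (5.12)–(5.13)]; see also [23, Section 4]), give

$$Y=-3gY(0)\,C*S+6g^2\Big(C*C^3-C\!\int C^3\Big)*S+6g^2\,C*(S^3-C^3)*S-r,$$

$$0\le r\le54g^3\,C*\big[S\,(S^2*S^2)\big]*S .$$

Put $y=\|Y\|_1+\|Y\|_\infty$. Then $\|S\|_p\le c(1+y)$ for $1\le p\le\frac52$, and $\|S^3-C^3\|_1\le c(1+y)^3$. Young's inequality gives $\|S(S^2*S^2)\|_1\le\|S\|_{5/2}^5$.

Plancherel's theorem and exponential decay give $\|C(\cdot-x)-C\|_p\le c|x|^{1/8}$ for $p=1,2$. Since $\int C^3|x|^{1/8}$ is bounded, $C*C^3-C\int C^3$ is bounded in $L^1\cap L^2$.

Altogether $y\le cg(1+y)^6$. On a fixed lattice, $y$ is continuous in $g$ and vanishes at $g=0$. Hence $y\le cg$ for small $g$, uniformly in the lattice.

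• *The twist.* Choose $n\asymp(L/\beta)^2$ disjoint unit squares in space. Let $\phi_j(t)$ be the integral of $\phi(t,\cdot)$ over the $j$-th square, and set

$$X=\frac1n\sum_j\phi_j(0)\,\phi_j(\tfrac12).$$

The free expectation of $X$ is bounded below by a positive constant, and $y\le cg$. So $\langle X\rangle_+\ge1/c$. The Lebowitz inequality states that the connected four-point function is nonpositive [21]. It gives

$$\operatorname{Var}_+X\le\frac1{n^2}\sum_{i,j}\Big(\langle\phi_i(0)\phi_j(0)\rangle_+^2+\langle\phi_i(0)\phi_j(\tfrac12)\rangle_+^2\Big)\le c\Big(\frac1n+y^2\Big)\le c\beta^2 .$$

Let $k(\varphi,\varphi')$ be the symmetric transfer kernel over half the period, and put $k^-(\varphi,\varphi')=k(\varphi,-\varphi')$. Then $Z_+=\iint k^2$ and $Z_-=\iint kk^-$. Under $\varphi'\to-\varphi'$, the function $X$ is odd and $kk^-$ is even, so $\iint Xkk^-=0$. By Cauchy–Schwarz,

$$\langle X\rangle_+Z_-=\iint\big(\langle X\rangle_+-X\big)kk^-\le Z_+\sqrt{\operatorname{Var}_+X}\le c\beta Z_+ .$$

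This proves Theorem 1.4(ii). ∎

## References

[1] D. Harlow and H. Ooguri, *A universal formula for the density of states in theories with finite-group symmetry*, arXiv:2109.03838.

[2] W. Cao, T. Melia and S. Pal, *Universal fine grained asymptotics of free and weakly coupled Quantum Field Theory*, arXiv:2111.04725.

[3] S. Pal and Z. Sun, *High energy modular bootstrap, global symmetries and defects*, arXiv:2004.12557.

[4] Y.-H. Lin, M. Okada, S. Seifnashri and Y. Tachikawa, *Asymptotic density of states in 2d CFTs with non-invertible symmetries*, arXiv:2208.05495.

[5] I. Dey, *Discrete symmetry resolved spectral universality at large spin*, arXiv:2612.04290.

[6] J. M. Magán, *Proof of the universal density of charged states in QFT*, arXiv:2111.02418.

[7] M. J. Kang, J. Lee and H. Ooguri, *A universal formula for the density of states with continuous symmetry*, arXiv:2206.14814.

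[8] N. Benjamin, J. Lee, H. Ooguri and D. Simmons-Duffin, *Universal asymptotics for high energy CFT data*, arXiv:2306.08031.

[9] L. Hörmander, *The spectral function of an elliptic operator*, Acta Math. **121** (1968) 193.

[10] J. J. Duistermaat and V. Guillemin, *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. **29** (1975) 39.

[11] B. Simon and R. Høegh-Krohn, *Hypercontractive semigroups and two dimensional self-coupled Bose fields*, J. Funct. Anal. **9** (1972) 121; B. Simon, *The $P(\phi)_2$ Euclidean (Quantum) Field Theory*, Princeton University Press (1974).

[12] I. Csiszár, *Sanov property, generalized I-projection and a conditional limit theorem*, Ann. Probab. **12** (1984) 768.

[13] M. P. Müller, E. Adlam, L. Masanes and N. Wiebe, *Thermalization and canonical typicality in translation-invariant quantum lattice systems*, arXiv:1312.7420.

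[14] F. G. S. L. Brandão and M. Cramer, *Equivalence of statistical mechanical ensembles for non-critical quantum systems*, arXiv:1502.03263.

[15] H. J. Brascamp and E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal. **22** (1976) 366.

[16] R. Høegh-Krohn, *Relativistic quantum statistical mechanics in two-dimensional space-time*, Commun. Math. Phys. **38** (1974) 195; A. Klein and L. Landau, *Stochastic processes associated with KMS states*, J. Funct. Anal. **42** (1981) 368.

[17] W.-K. Chen, N. Dafnis and G. Paouris, *Improved Hölder and reverse Hölder inequalities for Gaussian random vectors*, arXiv:1306.2410.

[18] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, *Phase transitions and reflection positivity. I*, Commun. Math. Phys. **62** (1978) 1.

[19] D. J. Scalapino, M. Sears and R. A. Ferrell, *Statistical mechanics of one-dimensional Ginzburg–Landau fields*, Phys. Rev. B **6** (1972) 3409.

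[20] P. Romatschke, *On the negative coupling O(N) model in 2d at high temperature*, arXiv:2412.10496.

[21] D. C. Brydges, J. Fröhlich and A. D. Sokal, *A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories*, Commun. Math. Phys. **91** (1983) 141.

[22] J. Ginibre, *General formulation of Griffiths' inequalities*, Commun. Math. Phys. **16** (1970) 310.

[23] R. Bauerschmidt and B. Dagallier, *Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures*, arXiv:2202.02295.
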